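\documentclass[reqno,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\allowdisplaybreaks[4]

\newcommand{\dif}{\,\mathrm d}
\newcommand{\mR}{\mathbb R}
\newcommand{\mE}{\mathbb E}
\newcommand{\mP}{\mathbb P}
\newcommand{\mW}{\mathbb W_1}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\ee}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

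\begin{document}

\title[A short proof of the Euler--Maruyama error limit]
{A Short Proof of the Euler--Maruyama Error Limit for McKean--Vlasov SDEs
Driven by $\alpha$-Stable Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wang and Ye found the limit in law of the Euler--Maruyama error, multiplied
by $(n/\log n)^{1/\alpha}$, for McKean--Vlasov equations with symmetric
$\alpha$-stable noise, $1<\alpha<2$. We give a short proof of their theorem
under the same hypotheses. We first study a linear equation that has no
measure-derivative terms. Variation of constants reduces its solution to one
stochastic integral, whose stable limit follows from an exponential identity.
Because this limit is conditionally centered, the solution can be inserted in
the nonlinear equation as a correction term, with a negligible residual.
A contraction estimate then shows that it approximates the normalized error
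in $L^p$, uniformly in time, for $1\le p<\alpha$.

\vspace{0.5em}
{\it AMS Mathematics Subject Classification}: 60H35; 60F17; 60G52; 65C30.

\vspace{0.5em}
{\it Keywords}: Euler--Maruyama scheme; McKean--Vlasov SDE; stable
convergence; variation of constants.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $T>0$ and $\alpha\in(1,2)$, and let $L$ be the L\'evy process with
$\mE\ee^{\ii\theta L_t}=\ee^{-t|\theta|^\alpha}$. Its L\'evy measure is
\[
\nu(\mathrm dz)=C_\alpha|z|^{-1-\alpha}\dif z,\qquad
C_\alpha=\frac{\alpha2^{\alpha-1}\Gamma((1+\alpha)/2)}
{\sqrt\pi\,\Gamma(1-\alpha/2)}.
\]
The completed natural filtration $(\cF_t)$ of $L$ satisfies the usual
conditions. Denote by $\mu_Y$ the law of $Y$, and by $(\mathscr P_1,\mW)$ the
$1$-Wasserstein space over $\mR$. Given $x_0\in\mR$ and
$b,\sigma:\mR\times\mathscr P_1\to\mR$, we compare the solution of
\begin{equation}\label{eq:sde}
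X_t=x_0+\int_0^tb(X_s,\mu_{X_s})\dif s
+\int_0^t\sigma(X_{s-},\mu_{X_s})\dif L_s
\end{equation}
with its Euler--Maruyama approximation
\begin{equation}\label{eq:euler}
X^n_t=x_0+\int_0^tb(X^n_{s_n},\mu_{X^n_{s_n}})\dif s
+\int_0^t\sigma(X^n_{s_n},\mu_{X^n_{s_n}})\dif L_s .
\end{equation}
Here $n\ge2$, the step is $h=T/n$, and $s_n=jh$ for $jh<s\le(j+1)h$, with
$s_n=0$ at $s=0$. The object of interest is
\[
U^n=u_n(X^n-X),\qquad u_n=(n/\log n)^{1/\alpha}.
\]
The hypotheses are those of Wang and Ye \cite{WY}.

\begin{assumption}\label{ass}
The function $\sigma$ is bounded, and each $f\in\{b,\sigma\}$ has the
following properties.
\begin{enumerate}
\item $f$ is Lipschitz on $\mR\times\mathscr P_1$.
\item $\partial_xf$ exists and is bounded and Lipschitz on
$\mR\times\mathscr P_1$.
\item There is a bounded Lipschitz function
$(x,\mu,z)\mapsto\mathfrak D_\mu f(x,\mu)(z)$ on
$\mR\times\mathscr P_1\times\mR$ such that
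\begin{equation}\label{eq:coupling}
f(x,\mu_{\xi_1})-f(x,\mu_{\xi_0})
=\int_0^1\mE\bigl[\mathfrak D_\mu f(x,\mu_{\xi_r})(\xi_r)\,
(\xi_1-\xi_0)\bigr]\dif r
\end{equation}
for all $x$ and all integrable $\xi_0,\xi_1$ on an atomless probability
space, where $\xi_r=(1-r)\xi_0+r\xi_1$.
\end{enumerate}
\end{assumption}

Both equations are then well posed; see Section \ref{sec:prelim}. We write
$\|y\|_\infty=\sup_{t\le T}|y_t|$ and $\mu_s=\mu_{X_s}$, and set
\begin{gather*}
b'_s=\partial_xb(X_{s-},\mu_s),\qquad
\sigma'_s=\partial_x\sigma(X_{s-},\mu_s),\qquad
a_s=\sigma(X_{s-},\mu_s)\,\sigma'_s,\\
K_t=\int_0^tb'_s\dif s+\int_0^t\sigma'_s\dif L_s,\qquad
\kappa=\frac{TC_\alpha}{\alpha}.
\end{gather*}
On an extension of the probability space, take a symmetric $\alpha$-stable
L\'evy process $V$ that is independent of $L$ and has L\'evy measure
$\kappa\nu(\mathrm dz)=TC_\alpha^2\alpha^{-1}|z|^{-1-\alpha}\dif z$. The
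extension is filtered by the usual augmentation of the filtration of $(L,V)$.
Our purpose is to give a simpler proof of the following result,
\cite[Theorem 1.3]{WY}.

\begin{theorem}[Wang and Ye]\label{thm:main}
Let Assumption \ref{ass} hold.
\begin{enumerate}
\item The equation
\begin{equation}\label{eq:limit}
U_t=\int_0^tb'_sU_s\dif s+\int_0^t\sigma'_sU_{s-}\dif L_s-\int_0^ta_s\dif V_s
\end{equation}
has exactly one adapted c\`adl\`ag solution. It satisfies
$\mE\|U\|_\infty^p<\infty$ for $1\le p<\alpha$, and the law of $(L,V,U)$ does
not depend on the extension.
\item The pair $(L,U^n)$ converges in law to $(L,U)$ in $D([0,T];\mR^2)$ with
the multivariate $J_1$ topology. The convergence is stable relative to
$\sigma(L_s:s\le T)$. In particular, $U^n\to U$ stably in $D([0,T];\mR)$.
\end{enumerate}
\end{theorem}

The proof goes through an approximation of $U^n$ on the original space. Put
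$\chi(x)=(-1)\vee(x\wedge1)$ and
\[
\ell^n_s=L_{s-}-L_{s_n},\qquad H^n_s=u_n\chi(\ell^n_s),\qquad
N^n_t=-\int_0^ta_sH^n_s\dif L_s,
\]
and let $W^n$ solve the linear equation
\begin{equation}\label{eq:W}
W^n_t=\int_0^tW^n_{s-}\dif K_s+N^n_t .
\end{equation}

\begin{proposition}\label{prop:expansion}
Under Assumption \ref{ass}, $\mE\|U^n-W^n\|_\infty^p\to0$ for $1\le p<\alpha$.
\end{proposition}

We also recover the moment and weak-error statements of
\cite[Corollaries 1.4 and 1.5]{WY}.

\begin{corollary}\label{cor}
Let Assumption \ref{ass} hold and let $1\le p<\alpha$. Then
$\mE\|U^n\|_\infty^p\to\mE\|U\|_\infty^p$. If
$(\sigma\partial_x\sigma)(x_0,\delta_{x_0})\ne0$, then $U_t\ne0$ almost surely
for each $t\in(0,T]$. For $\varphi\in\mathbf C_b^2(\mR)$ and $t\le T$, we have
$u_n[\mE\varphi(X^n_t)-\mE\varphi(X_t)]\to0$.
\end{corollary}

\subsection*{Related work and our contribution}

Without law dependence, the rate $u_n$ and the limit process are due to Jacod
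\cite[Theorem 1.2(a)]{Jacod}, for the error sampled on the grid. As in Jacod
and Protter \cite{JP}, he transfers the limit of a noise term to the error by
the stability theory of Kurtz and Protter \cite{KP}. His Remark 1.6 notes that
scaling can also be exploited when the driver is symmetric stable.
Mikulevi\v cius and Xu \cite{MX} prove a strong bound of order $u_n^{-1}$. For
additive noise, where the limit above vanishes, see Hirokane \cite{Hirokane}.

The only earlier proof of Theorem \ref{thm:main} known to us is that of
\cite{WY}. It establishes a strong rate, computes the limit of the noise using
regular variation on path space, and passes to subsequential limits in the
error equation by approximating each integral with sums over partitions. This
leads to a linear equation with two measure-derivative terms. Uniqueness in
law is proved for that equation, and the two terms are then removed by
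symmetry.

Three changes shorten the argument.
\begin{enumerate}
\item We find the limit of $W^n$ first. It is conditionally centered, so the
law terms vanish when $X+W^n/u_n$ is inserted in \eqref{eq:sde}. No
subsequential limit of the error has to be identified, and no linear
McKean--Vlasov equation appears.
\item We solve \eqref{eq:W} explicitly. Its finite-dimensional limits then
follow from an exponential identity that accepts random weights. This replaces
all convergence theorems for stochastic integrals or equations in Skorokhod
space.
\item We truncate the increment $\ell^n$ at level one. Each grid interval then
contributes at most $T/\log n$ to $\int|H^n_s|^\alpha\dif s$, so a mean and a
variance give the limit of this integral. The Taylor remainder needs no
localization either.
\end{enumerate}

Several ingredients come from earlier work. The use of
$\int|H^n_s|^\alpha\dif s$ together with a compensated exponential, the use of
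Aldous' criterion, and the observation that conditional centering removes the
law terms are all in \cite{WY}. Proposition \ref{prop:noise} is an analogue
for stable noise of a theorem of Rootz\'en \cite{Rootzen} on Brownian
integrals. Inserting a corrected solution and estimating its residual is a
classical method for ordinary differential equations; see Hairer and Lubich
\cite{HL}. Lemmas \ref{lem:stable}--\ref{lem:voc} are standard, and we include
their proofs. No result of \cite{WY} is used.

From now on Assumption \ref{ass} is in force and $p\in[1,\alpha)$ is
arbitrary. Constants $C$, including those implicit in $O(\cdot)$, are
deterministic and independent of $n$ and of time.

\section{Preliminaries}\label{sec:prelim}

Let $\|\cdot\|_p$ be the norm of $L^p(\mP)$, and let $\cS^p$ be the Banach
space of adapted c\`adl\`ag processes on $[0,T]$ with norm
$\|Z\|_{\cS^p}=(\mE\|Z\|_\infty^p)^{1/p}$. We set $Z_{0-}=Z_0$. Apart from
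basic stochastic calculus, we quote three facts.
\begin{enumerate}
\item[(F1)] As $x\to\infty$, $x^\alpha\mP(|L_1|>x)\to2C_\alpha/\alpha$
\cite[Property 1.2.15]{ST}.
\item[(F2)] For a semimartingale $K$ with $K_0=0$ and $z\in\mR$, the equation
$Z=z+\int Z_-\dif K$ has the unique adapted c\`adl\`ag solution $z\cE$, where
$\cE$ is the stochastic exponential of $K$. If no jump of $K$ equals $-1$,
then $\cE$ and $\cE_-$ never vanish \cite[Theorem I.4.61]{JS}.
\item[(F3)] Adapted c\`adl\`ag $\mR^d$-valued processes $\Xi^n$ are tight for
the multivariate $J_1$ topology if the variables $\|\Xi^n\|_\infty$ are tight
and $\Xi^n_{\tau'_n}-\Xi^n_{\tau_n}\to0$ in probability for all constants
$\delta_n\to0$ and all stopping times
$\tau_n\le\tau'_n\le(\tau_n+\delta_n)\wedge T$. This is Aldous' criterion
\cite{Aldous}, \cite[Theorem VI.4.5]{JS}.
\end{enumerate}
The last reference works on $[0,\infty)$. To apply it, freeze the processes
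after $T$. Our limits have no jump at $T$, so restriction to $[0,T]$ preserves
convergence.

We say that $\xi_n\to\xi$ \emph{stably} if
$\mE[\zeta F(\xi_n)]\to\mE[\zeta F(\xi)]$ for all bounded continuous $F$ and
all bounded $\cF_T$-measurable $\zeta$. Equivalently, $\xi_n\to\xi$ in law
under each probability $\zeta\cdot\mP$ with such a density. Stable convergence
is thus preserved by continuous maps and by perturbations that tend to zero in
probability. For random vectors, it is enough to test
$F(x)=\ee^{\ii\theta\cdot x}$. Replacing $\zeta$ by
$\zeta\ee^{\ii\theta'\cdot\eta}$ shows that $(\eta,\xi_n)\to(\eta,\xi)$ stably
for every $\cF_T$-measurable vector $\eta$.

The inequalities in the first lemma go back to \cite{GM,RW}. We prove them as
in \cite[Section 2]{WY}.

\begin{lemma}\label{lem:stable}
Let $G$ be predictable with $A=\int_0^T|G_s|^\alpha\dif s<\infty$ almost
surely, and let $I=\int_0^\cdot G_s\dif L_s$.
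\begin{enumerate}
\item For $x>0$,
\[
\mP(\|I\|_\infty>x)\le C\,\mE[1\wedge x^{-\alpha}A],\qquad
\|I\|_{\cS^p}\le C\|A^{1/\alpha}\|_p .
\]
\item If $G$ is bounded, then $\mE\exp(\ii I_T+A)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Stop when $\int_0^t|G_s|^\alpha\dif s$ exceeds $x^\alpha$. This changes
$I$ only on $\{A>x^\alpha\}$, and replaces $A$ by $A\wedge x^\alpha$. Since
$\nu$ is symmetric, the stopped integral is the sum of its jumps of modulus
greater than $x$ plus the compensated sum of its other jumps. By the scaling
of $\nu$, the expected number of the former is
$Cx^{-\alpha}\mE(A\wedge x^\alpha)$, and the latter is a martingale with
terminal variance $Cx^{2-\alpha}\mE(A\wedge x^\alpha)$. The inequalities of
Markov and Doob give the tail bound. The moment bound follows because
$\int_0^\infty px^{p-1}(1\wedge x^{-\alpha}A)\dif x
=\frac{\alpha}{\alpha-p}A^{p/\alpha}$.

(2) For simple $G$, condition successively on the past. A general $G$ is a
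limit in $L^\alpha(\mathrm ds\otimes\mP)$ of uniformly bounded simple
processes. Pass to the limit by (1) and bounded convergence.
\end{proof}

\begin{lemma}\label{lem:contraction}
Suppose that $\beta$ and $\gamma$ map $\cS^p$ to predictable processes, that
$\beta(0)$ and $\gamma(0)$ are bounded, and that
\[
|\beta_s(Z)-\beta_s(Z')|+|\gamma_s(Z)-\gamma_s(Z')|\le c\,(D_s+\mE D_s),
\qquad D_s=\sup_{r\le s}|Z_r-Z'_r| .
\]
Let $\Theta Z=\int_0^\cdot\beta_s(Z)\dif s+\int_0^\cdot\gamma_s(Z)\dif L_s$.
Then $Z\mapsto Z-\Theta Z$ is a bijection of $\cS^p$, and
\begin{equation}\label{eq:stability}
\|Z-Z'\|_{\cS^p}\le C\,\|(Z-\Theta Z)-(Z'-\Theta Z')\|_{\cS^p},
\end{equation}
where $C$ depends only on $c,p,\alpha,T$.
\end{lemma}

\begin{proof}
Let $0<\delta\le1$ and set $D_t=0$ for $t<0$. Since $D$ is nondecreasing,
splitting the integral at $t-\delta$ gives, for $q\in\{1,\alpha\}$,
\[
\Bigl(\int_0^tD_s^q\dif s\Bigr)^{1/q}
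\le\delta^{1/\alpha}D_t+T^{1/q}D_{t-\delta}.
\]
The same holds for $\mE D$. Hence, by Lemma \ref{lem:stable}(1),
\[
\Bigl\|\sup_{r\le t}|(\Theta Z-\Theta Z')_r|\Bigr\|_p
\le C\bigl(\delta^{1/\alpha}\|D_t\|_p+\|D_{t-\delta}\|_p\bigr).
\]
As $\Theta0\in\cS^p$, the map $\Theta$ preserves $\cS^p$. In the equivalent
norm $\sup_{t\le T}\ee^{-\lambda t}\|\sup_{r\le t}|Z_r|\|_p$, its Lipschitz
constant is at most $C(\delta^{1/\alpha}+\ee^{-\lambda\delta})$. Choose
$\delta$ and then $\lambda$ to make this at most $1/2$. In that norm,
$\mathrm{id}-\Theta$ has a $2$-Lipschitz inverse, by Banach's fixed point
theorem.
\end{proof}

Write \eqref{eq:sde} and \eqref{eq:euler} as $X=x_0+\Gamma X$ and
$X^n=x_0+\Gamma_nX^n$, where
\[
\Gamma Z=\int_0^\cdot b(Z_{s-},\mu_{Z_s})\dif s
+\int_0^\cdot\sigma(Z_{s-},\mu_{Z_s})\dif L_s
\]
and $\Gamma_n$ evaluates the coefficients at $(Z_{s_n},\mu_{Z_{s_n}})$
instead. Since $\mW(\mu_\xi,\mu_{\xi'})\le\mE|\xi-\xi'|$, Lemma
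\ref{lem:contraction} applies to these maps with a common $c$. It gives unique
solutions in $\cS^p$ and, on taking $Z'=0$,
\begin{equation}\label{eq:moment}
\sup_n\|X^n\|_{\cS^p}<\infty .
\end{equation}
There are no other strong solutions. For \eqref{eq:euler} this is clear by
recursion. For \eqref{eq:sde}, integrability of the drift makes the constant
$\int_0^T|b(0,\mu_{X_s})|\dif s$ finite. The pathwise Gronwall inequality and
the boundedness of $\sigma$ then put any solution in $\cS^p$.

The process $X$ has no fixed jump, so $s\mapsto\mu_s$ is continuous. Thus
$b'$, $\sigma'$ and $a$ are bounded, adapted and c\`agl\`ad (left continuous
with right limits). Lemma \ref{lem:contraction} applies also to
\[
\Lambda Z=\int_0^\cdot Z_{s-}\dif K_s .
\]
Let $\cE$ be the stochastic exponential of $K$. The expected number of jumps
of $K$ equal to $-1$ is $\mE\int_0^T\nu\{z:\sigma'_sz=-1\}\dif s=0$. By (F2),
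$1/\cE$ has c\`adl\`ag paths, and
\[
g_s=-a_s/\cE_{s-}
\]
is adapted and c\`agl\`ad. The next lemma is the variation-of-constants
formula; see \cite{Jaschke}.

\begin{lemma}\label{lem:voc}
For a semimartingale $N$ with $N_0=0$, the only adapted c\`adl\`ag solution of
$Z=\Lambda Z+N$ is $Z=\cE Q$, where
\[
Q_t=\int_0^t\frac{\mathrm dN_s}{\cE_{s-}}
-\sum_{s\le t}\frac{\Delta K_s\,\Delta N_s}{\cE_s}.
\]
\end{lemma}

\begin{proof}
Uniqueness follows from (F2) with $z=0$. Since $\cE=\cE_-(1+\Delta K)$, we have
$\Delta Q=\Delta N/\cE$. As $K$ has no continuous martingale part,
\[
[\cE,Q]_t=\sum_{s\le t}\frac{\cE_{s-}\,\Delta K_s\,\Delta N_s}{\cE_s}
=N_t-\int_0^t\cE_{s-}\dif Q_s .
\]
The product rule now gives $\cE Q=\int Q_-\dif\cE+N=\Lambda(\cE Q)+N$.
\end{proof}

These three lemmas remain valid on the extension, where $L$ and
$\kappa^{-1/\alpha}V$ are L\'evy processes with the same law.

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
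Equation \eqref{eq:limit} is $U=\Lambda U-\int a\dif V$. Being independent and
without fixed jumps, $L$ and $V$ almost surely never jump together. By Lemma
\ref{lem:voc}, the unique solution is
\begin{equation}\label{eq:explicit}
U_t=\cE_t\int_0^tg_s\dif V_s .
\end{equation}
It lies in $\cS^p$ by Lemmas \ref{lem:stable}(1) and \ref{lem:contraction}.
For any $(\cF_t)$-adapted c\`agl\`ad process $\phi$, Lemma \ref{lem:stable}(1)
shows that the Riemann sums $\int_0^\cdot\phi_{s_n}\dif V_s$ converge to
$\int_0^\cdot\phi_s\dif V_s$ uniformly in probability. For $\phi=g$ these sums
are fixed measurable functions of $(L,V)$, and so is $\cE$. This determines
the law of $(L,V,U)$.
\end{proof}

Conditioning the same Riemann sums on $L$ and passing to the limit gives
\begin{equation}\label{eq:conditional}
\mE\Bigl[\exp\Bigl(\ii\int_0^T\phi_s\dif V_s\Bigr)\Bigm|\cF_T\Bigr]
=\exp\Bigl(-\kappa\int_0^T|\phi_s|^\alpha\dif s\Bigr).
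\end{equation}
Thus, given $\cF_T$, the variable $U_t$ is symmetric $\alpha$-stable with
scale $|\cE_t|(\kappa\int_0^t|g_s|^\alpha\dif s)^{1/\alpha}$. In particular,
\begin{equation}\label{eq:centered}
\mE[U_t\mid\cF_T]=0 .
\end{equation}

\section{Limit of the linearized error}\label{sec:noise}

Set
\[
A^n_t=\int_0^t|H^n_s|^\alpha\dif s,\qquad
\varepsilon_n=u_nh^{1/\alpha}=(T/\log n)^{1/\alpha}.
\]

\begin{lemma}\label{lem:clock}
\leavevmode
\begin{enumerate}
\item For $s\le T$, we have $\|H^n_s\|_p\le\|u_n\ell^n_s\|_p\le C\varepsilon_n$
and $\|u_n\chi(\ell^n_s)^2\|_\alpha\le C\varepsilon_n$.
\item For every $\lambda>0$, $\sup_n\mE\exp(\lambda A^n_T)<\infty$.
\item In probability, $\sup_{t\le T}|A^n_t-\kappa t|\to0$ and
$\int_0^T|\phi_sH^n_s|^\alpha\dif s\to\kappa\int_0^T|\phi_s|^\alpha\dif s$ for
every c\`agl\`ad process $\phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
The variable $\ell^n_s$ has the law of $L_r$, that is, of $r^{1/\alpha}L_1$,
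with $r=s-s_n\le h$. This gives the first bound in (1). For $q,r>0$,
\[
\mE|\chi(L_r)|^q
=r^{q/\alpha}\int_0^{r^{-1/\alpha}}qx^{q-1}\mP(|L_1|>x)\dif x .
\]
By (F1), this is at most $Cr$ when $q=2\alpha$, which completes (1). When
$q=\alpha$, it is asymptotic to $(2C_\alpha/\alpha)\,r\log(1/r)$ as
$r\downarrow0$.

The increments of $A^n$ over the $n$ grid intervals are independent and
identically distributed. They lie in $[0,\varepsilon_n^\alpha]$, since
$|H^n|\le u_n$. Their mean is
\[
\mE A^n_h=u_n^\alpha\int_0^h\mE|\chi(L_r)|^\alpha\dif r
\sim\frac n{\log n}\cdot\frac{C_\alpha}{\alpha}\,h^2\log n=\kappa h .
\]
As they are uniformly bounded,
$\mE\exp(\lambda A^n_h)\le1+C_\lambda\mE A^n_h\le1+C'_\lambda/n$, and (2)
follows. Moreover, $\mE A^n_t\to\kappa t$ and
$\operatorname{Var}A^n_t\le\varepsilon_n^\alpha\,\mE A^n_t\to0$. So
$A^n_t\to\kappa t$ in probability, and the convergence is uniform in $t$ by
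monotonicity. Along any subsequence for which the uniform convergence is
almost sure, the last assertion holds pathwise, because each path of
$|\phi|^\alpha$ is a uniform limit of step functions. This proves (3).
\end{proof}

\begin{proposition}\label{prop:noise}
For every $(\cF_t)$-adapted c\`agl\`ad process $\phi$ and every bounded
$\cF_T$-measurable $\zeta$,
\[
\mE\Bigl[\zeta\exp\Bigl(\ii\int_0^T\phi_sH^n_s\dif L_s\Bigr)\Bigr]
\longrightarrow
\mE\Bigl[\zeta\exp\Bigl(\ii\int_0^T\phi_s\dif V_s\Bigr)\Bigr].
\]
\end{proposition}

\begin{proof}
All integrals in this proof are over $[0,T]$. We may assume that $\phi$ is
bounded. Indeed, truncating $\phi$ at level $c$ changes none of the integrals
on the event $\{\|\phi\|_\infty\le c\}$, whose probability tends to one. Put
$\Phi=\kappa\int|\phi|^\alpha\dif s$. Let $\psi$ be a deterministic step
function, and let $G^n=\psi+\phi H^n$. We have
\[
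\bigl||x+y|^\alpha-|x|^\alpha-|y|^\alpha\bigr|\le C|xy|^{\alpha/2},
\]
since by symmetry and homogeneity it suffices to take $x=1$ and $|y|\le1$.
Therefore Lemma \ref{lem:clock}(1),(3) gives
\[
\int|G^n|^\alpha\dif s\longrightarrow\int|\psi|^\alpha\dif s+\Phi
\qquad\text{in probability}.
\]
The left side is at most $C(1+A^n_T)$, so by Lemma \ref{lem:clock}(2) the
exponentials of the two sides converge in $L^1$. Each $G^n$ is bounded, and
Lemma \ref{lem:stable}(2) applied to it yields
\[
\mE\bigl[\ee^{\ii\int\psi\dif L}\,\ee^{\Phi+\ii\int\phi H^n\dif L}\bigr]
\longrightarrow\ee^{-\int|\psi|^\alpha\dif s}=\mE\,\ee^{\ii\int\psi\dif L}.
\]
By uniqueness of Fourier transforms, the variables $\ee^{\ii\int\psi\dif L}$
span a dense subspace of $L^2(\cF_T)$. The bounded sequence
$\ee^{\Phi+\ii\int\phi H^n\dif L}$ therefore converges weakly to $1$ in that
space. Test it against $\zeta\ee^{-\Phi}$ and use \eqref{eq:conditional}.
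\end{proof}

By Lemmas \ref{lem:stable}(1) and \ref{lem:clock}(2), the sequence $N^n$ is
bounded in $\cS^p$. Lemma \ref{lem:contraction}, applied to
$W^n=\Lambda W^n+N^n$, gives
\begin{equation}\label{eq:Wbound}
\sup_n\|W^n\|_{\cS^p}<\infty\qquad\text{for all }p\in[1,\alpha).
\end{equation}

\begin{proposition}\label{prop:W}
We have $(L,W^n)\to(L,U)$ stably in $D([0,T];\mR^2)$ with the multivariate
$J_1$ topology. For $t\le T$ and bounded $\cF_T$-measurable $\zeta$,
\begin{equation}\label{eq:weaknull}
\mE[\zeta W^n_t]\longrightarrow0 .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1. Finite-dimensional laws.}
By Lemma \ref{lem:voc},
\[
W^n_t=\cE_t\Bigl(\int_0^tg_sH^n_s\dif L_s+J^n_t\Bigr),\qquad
J^n_t=\sum_{s\le t}\frac{\sigma'_sa_sH^n_s(\Delta L_s)^2}{\cE_s}.
\]
The correction satisfies
\[
\|J^n\|_\infty\le C\,\|1/\cE\|_\infty\bigl(1+\|\Delta L\|_\infty^2\bigr)
\sum_{s\le T}|H^n_s|\bigl(1\wedge(\Delta L_s)^2\bigr).
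\]
By the compensation formula, the last sum has mean
$C\int_0^T\mE|H^n_s|\dif s\le C\varepsilon_n$. Hence $\|J^n\|_\infty\to0$ in
probability.

Fix $t_1,\dots,t_k\in[0,T]$. Proposition \ref{prop:noise} with
$\phi=g\sum_j\theta_j\mathbf1_{[0,t_j]}$ shows that the vector
$(\int_0^{t_j}gH^n\dif L)_j$ converges stably to $(\int_0^{t_j}g\dif V)_j$.
Adjoin the $\cF_T$-measurable vector $(L_{t_j},\cE_{t_j})_j$ and use
\eqref{eq:explicit}. We obtain
\[
(L_{t_j},W^n_{t_j})_{j\le k}\longrightarrow(L_{t_j},U_{t_j})_{j\le k}
\qquad\text{stably}.
\]
By \eqref{eq:Wbound}, the variables $W^n_t$ are uniformly integrable. Thus
$\mE[\zeta W^n_t]\to\mE[\zeta U_t]$, which is zero by \eqref{eq:centered}.

\emph{Step 2. Tightness.}
The suprema of $(L,W^n)$ are tight by \eqref{eq:Wbound}. Take
$\tau_n,\tau'_n,\delta_n$ as in (F3), and write
\[
W^n=\int_0^\cdot b'_sW^n_{s-}\dif s
+\int_0^\cdot(\sigma'_sW^n_{s-}-a_sH^n_s)\dif L_s .
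\]
The increment of the first integral over $(\tau_n,\tau'_n]$ is at most
$C\delta_n\|W^n\|_\infty$ in modulus. Also,
\[
\int_{\tau_n}^{\tau'_n}\bigl(1+|\sigma'_sW^n_{s-}-a_sH^n_s|^\alpha\bigr)\dif s
\le C\delta_n\bigl(1+\|W^n\|_\infty^\alpha\bigr)+C\sup_{t\le T}|A^n_t-\kappa t|.
\]
Both bounds tend to zero in probability. By Lemma \ref{lem:stable}(1), so do
the increments of $L$ and $W^n$, and (F3) gives tightness.

Tightness persists under every probability $\zeta\cdot\mP$ with bounded
$\cF_T$-measurable density, and Step 1 identifies the limit under each of
them. This proves stable convergence in path space.
\end{proof}

\section{Error expansion and proof of the main theorem}\label{sec:proof}

We substitute both $X^n$ and
\[
\widehat X^n=X+W^n/u_n
\]
in \eqref{eq:sde}, and show that each leaves the residual $N^n/u_n$ up to
$o(1/u_n)$.

\subsection{The two residuals}

The residual of the scheme is
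\[
R^n=X^n-x_0-\Gamma X^n=\Gamma_nX^n-\Gamma X^n .
\]

\begin{lemma}\label{lem:local}
We have $\|u_nR^n-N^n\|_{\cS^p}\to0$.
\end{lemma}

\begin{proof}
Put
\[
M_n=1+\|X^n\|_\infty,\qquad
e_n=1\wedge\bigl(\|X^n-X\|_\infty+\mE\|X^n-X\|_\infty\bigr).
\]
By \eqref{eq:moment}, $M_n$ is bounded in $L^p$. For fixed $s$, abbreviate
$y=X^n_{s_n}$, $m=\mu_{X^n_{s_n}}$ and $\ell=\ell^n_s$. Then
\[
X^n_{s-}=y+\sigma(y,m)\ell+b(y,m)(s-s_n),\qquad |b(y,m)|\le CM_n .
\]
In particular, $\mW(\mu_{X^n_s},m)\le\mE|X^n_s-y|\le Ch^{1/\alpha}$. So for any
Lipschitz function $f$ on $\mR\times\mathscr P_1$,
\begin{equation}\label{eq:onestep}
f(X^n_{s-},\mu_{X^n_s})=f\bigl(y+\sigma(y,m)\ell,m\bigr)+O(h^{1/\alpha}M_n).
\end{equation}
We have $u_nR^n=\int\rho^b\dif s+\int\rho^\sigma\dif L$, where
$\rho^f_s=u_n[f(y,m)-f(X^n_{s-},\mu_{X^n_s})]$.

For the drift, \eqref{eq:onestep} gives
$|\rho^b_s|\le C(u_n|\ell|+\varepsilon_nM_n)$. Hence
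$\|\rho^b_s\|_p\le C\varepsilon_n$ by Lemma \ref{lem:clock}(1).

For the noise, Taylor's formula when $|\ell|\le1$ and boundedness when
$|\ell|>1$ give
\[
\sigma\bigl(y+\sigma(y,m)\ell,m\bigr)-\sigma(y,m)
=(\sigma\partial_x\sigma)(y,m)\,\chi(\ell)+O\bigl(\chi(\ell)^2\bigr).
\]
The function $\sigma\partial_x\sigma$ is bounded and Lipschitz, so
\eqref{eq:onestep} applied to it gives
\[
|(\sigma\partial_x\sigma)(y,m)-a_s|
\le C\bigl(|\chi(\ell)|+h^{1/\alpha}M_n+e_n\bigr).
\]
Combining the last two displays with \eqref{eq:onestep} for $f=\sigma$, we get
\[
|\rho^\sigma_s+a_sH^n_s|
\le C\bigl(u_n\chi(\ell^n_s)^2+\varepsilon_nM_n+e_n|H^n_s|\bigr).
\]
Now Lemmas \ref{lem:stable}(1) and \ref{lem:clock}(1), with Jensen's
inequality, yield
\begin{equation}\label{eq:bootstrap}
\|u_nR^n-N^n\|_{\cS^p}
\le C\varepsilon_n+C\bigl\|e_n(A^n_T)^{1/\alpha}\bigr\|_p
\le C\varepsilon_n+C\|e_n\|_{2p}.
\end{equation}
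The last step uses the Cauchy--Schwarz inequality and Lemma
\ref{lem:clock}(2).

Since $e_n\le1$, this shows that $u_nR^n$ is bounded in $\cS^p$. Then
\eqref{eq:stability} gives $\|X^n-X\|_{\cS^p}\le C\|R^n\|_{\cS^p}\le C/u_n$.
Hence $\|e_n\|_{2p}\to0$, and \eqref{eq:bootstrap} proves the lemma.
\end{proof}

The measure derivative is needed only in the next lemma.

\begin{lemma}\label{lem:linearization}
We have $\|u_n(\Gamma\widehat X^n-\Gamma X)-\Lambda W^n\|_{\cS^p}\to0$.
\end{lemma}

\begin{proof}
Let $\widehat\mu^n_s=\mu_{\widehat X^n_s}$, $w_n=\|W^n\|_\infty$ and
\[
d_n=w_n\Bigl(1\wedge\frac{w_n+\mE w_n}{u_n}\Bigr).
\]
By \eqref{eq:Wbound} with an exponent in $(p,\alpha)$, the variables $w_n^p$
are uniformly integrable. Since $d_n\le w_n$ and $d_n\to0$ in probability, we
have $\|d_n\|_p\to0$.

The process in the statement is $\int r^b\dif s+\int r^\sigma\dif L$, where
\begin{align*}
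r^f_s&=\Bigl\{u_n\bigl[f(\widehat X^n_{s-},\widehat\mu^n_s)
-f(X_{s-},\widehat\mu^n_s)\bigr]-\partial_xf(X_{s-},\mu_s)W^n_{s-}\Bigr\}
+F^f_n(s,X_{s-}),\\
F^f_n(s,x)&=u_n\bigl[f(x,\widehat\mu^n_s)-f(x,\mu_s)\bigr].
\end{align*}
We have $\mW(\widehat\mu^n_s,\mu_s)\le\mE w_n/u_n$, and $\partial_xf$ is
bounded and Lipschitz. By the mean value theorem, the term in braces is
therefore $O(d_n)$.

The function $F^f_n$ is deterministic, and $|F^f_n|\le C\mE w_n\le C$. Apply
\eqref{eq:coupling} with $\xi_0=X_s$ and $\xi_1=\widehat X^n_s$; our
probability space is atomless because it carries $L$. As the kernel is bounded
and Lipschitz,
\[
F^f_n(s,x)=\mE\bigl[\mathfrak D_\mu f(x,\mu_s)(X_s)\,W^n_s\bigr]+O(\mE d_n).
\]
By \eqref{eq:weaknull}, this tends to zero for \emph{every} $(s,x)$.
Consequently $F^f_n(s,X_{s-})\to0$ for every $s$ and every path, boundedly.
Thus $(\int_0^T|r^f_s|^\alpha\dif s)^{1/\alpha}\to0$ in $L^p$ for
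$f=b,\sigma$. H\"older's inequality for the drift and Lemma
\ref{lem:stable}(1) for the stochastic integral finish the proof.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Proposition \ref{prop:expansion}]
The identities $X=x_0+\Gamma X$ and $W^n=\Lambda W^n+N^n$ give
\[
u_n\bigl[(X^n-\Gamma X^n)-(\widehat X^n-\Gamma\widehat X^n)\bigr]
=(u_nR^n-N^n)+\bigl[u_n(\Gamma\widehat X^n-\Gamma X)-\Lambda W^n\bigr].
\]
The right side tends to zero in $\cS^p$ by Lemmas \ref{lem:local} and
\ref{lem:linearization}. By \eqref{eq:stability}, so does
$u_n(X^n-\widehat X^n)=U^n-W^n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
The Skorokhod distance between $(L,U^n)$ and $(L,W^n)$ is at most
$\|U^n-W^n\|_\infty$, which tends to zero in probability by Proposition
\ref{prop:expansion}. The stable convergence in Proposition \ref{prop:W}
therefore holds for $(L,U^n)$ as well.
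\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Fix $q\in(p,\alpha)$. By \eqref{eq:Wbound} and Proposition
\ref{prop:expansion}, $U^n$ is bounded in $\cS^q$. Since $\|\cdot\|_\infty$ is
$J_1$-continuous, the $p$th moments converge. If
$(\sigma\partial_x\sigma)(x_0,\delta_{x_0})\ne0$, then $g$ does not vanish near
time zero. For $t>0$ the conditional scale of $U_t$ is then positive, so
$U_t\ne0$ almost surely. Finally,
$|\varphi(x+z)-\varphi(x)-\varphi'(x)z|\le C|z|^q$, whence
\[
u_n[\mE\varphi(X^n_t)-\mE\varphi(X_t)]=\mE[\varphi'(X_t)U^n_t]+O(u_n^{1-q}).
\]
This tends to zero by Proposition \ref{prop:expansion} and
\eqref{eq:weaknull}.
\end{proof}

\end{document}
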